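\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{A short proof of global stability for the Dirac-Klein-Gordon system
in two and three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\ \ We give a short proof of Q.~Zhang's two theorems on
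global existence, sharp decay and linear scattering for small solutions of the
Dirac-Klein-Gordon system with a massive scalar field. The first concerns a massless
Dirac field in two space dimensions. The second concerns three space dimensions and is
uniform in the Dirac mass. Both follow from one Picard iteration in one norm. We use
no nonlinear transformations, no ghost weights, and no separate arguments inside and
outside the light cone. In two dimensions the logarithmic divergence is removed by a
weak Huygens principle for the linear Dirac equation. The hypotheses are weaker and the
conclusions stronger than in the original theorems. In particular, the two-dimensional
solutions scatter in the top order energy space.

\section{Introduction}

This paper concerns small solutions of the Dirac-Klein-Gordon system in $n\in\{2,3\}$
space dimensions,
\begin{equation}\label{DKG}
\left\{\begin{aligned}
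i\g^\mu\p_\mu\psi+M\psi&=v\psi,\\
-\Box v+v&=\psi^*\g^0\psi,
\end{aligned}\right.
\qquad (\psi,v,\p_tv)|_{t=0}=d:=(\psi_0,v_0,v_1).
\end{equation}
The scalar field $v$ is real, the spinor $\psi$ has two complex components if $n=2$ and
four if $n=3$, and $\Box=-\p_t^2+\Delta$. With $g=\operatorname{diag}(-1,1,\dots,1)$,
the Dirac matrices obey
\begin{equation}\label{cliff}
\g^\mu\g^\nu+\g^\nu\g^\mu=-2g^{\mu\nu}I,\qquad (\g^0)^*=\g^0,\qquad
(\g^b)^*=-\g^b\quad(1\le b\le n).
\end{equation}

For $n=3$ and fixed masses, small data results for systems of this type include those of
Bachelot \cite{Ba}, Bejenaru and Herr \cite{BH} and, for a massless scalar field, Borges
\cite{Bor}. For $n=2$, Gr\"unrock and Pecher \cite{GP} proved global existence for large
data. In the case $(n,M)=(2,0)$, sharp decay and scattering were obtained by Dong and
Wyatt \cite{DW} for small compactly supported data. Dong, Li, Ma and Yuan \cite{DLMY}
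removed the support condition with the ghost weight method of Alinhac \cite{Al}. Zhang
\cite{Z} gave a second proof, by matching weighted estimates outside a light cone with
hyperboloidal estimates inside it. The same paper treats $n=3$ uniformly in $M\in[0,1]$.

Our purpose is to prove both theorems of \cite{Z} by a single, shorter argument. Apart
from the basic theory of the linear equations, it relies only on the classical Sobolev
embeddings.

\medskip
\noindent\textbf{Major difficulties and key ideas.}
Write $r=|x|$ and cut space-time into dyadic blocks on which $1+t+r\sim T$ and
$1+|t-r|\sim U$. Suppose that $n=2$ and that only energy bounds are known. Then the bound
for the energy produced on a block is $(U/T)^{1/2}$ for $v\psi$ and $1$ for
$\psi^*\g^0\psi$, and neither is summable. The proofs in \cite{DW,DLMY,Z} therefore use
two levels of energy estimates. At the lower level they apply nonlinear transformations
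such as $v\mapsto v-\psi^*\g^0\psi$ and $\psi\mapsto\psi-i\g^\mu\p_\mu(v\psi)$, which
cost a derivative and create cubic terms and null forms. We take the missing decay from
the linear Dirac equation instead. There are three points.

$a)$ We bound the energy flux through all spacelike graphs at once. Each block can then
have its own family of hyperboloids. For a block outside the light cone we move the
vertex of the hyperboloids down by a multiple of $U$, after which all blocks look alike.

$b)$ The matrix $X=t\g^0-x_b\g^b$ commutes with the boosts, and $X\psi/t$ is the
component of $\psi$ that occurs in $\psi^*\g^0\psi$. If $\psi$ is a free massless spinor,
then $X\psi$ solves the wave equation. It follows that a spinor created in the region
$t+r\lesssim\Lambda$ beats its energy bound by a factor $\Lambda/U$, and that $X\psi$
does so by a factor $\Lambda/(TU)^{1/2}$. No derivative is lost (Lemma \ref{Huy}).

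$c)$ We split the data and the source into dyadic pieces and apply $b)$ to each piece.
This gives gains $U^{-1/4}$ for $\psi$ and $(TU)^{-1/8}$ for $X\psi$ at every order of
differentiation, and both nonlinearities become summable. For $n=3$ they are summable
from the start, so $b)$ is not needed and the mass plays no role.

Several ingredients are borrowed. Energy and Sobolev estimates on hyperboloids go back
to Klainerman \cite{K}; see also \cite{Ho,LM}. The boosts for spinors are Bachelot's
\cite{Ba}. The formula for the Dirac flux on hyperboloids is due to Dong, LeFloch and
Wyatt \cite{DLW}. The identities \eqref{X1} and \eqref{X2} below are compact forms of the
structure found in \cite{DW}. Dyadic blocks of this kind were used by Metcalfe, Tataru
and Tohaneanu \cite{MTT}, and by Ifrim and Stingo \cite{IS}, who also work with only two
Lorentz fields. That $X\psi$ solves the wave equation is the Lorentzian version of a
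standard fact about monogenic functions \cite{DSS}. The closest precedent for $b)$ is the
extra decay obtained in \cite{DL,DLMY,Z} from Bournaveas' wave potential for $\psi$
\cite{Bo}. There it serves as a pointwise bound at low order, whereas Lemma \ref{Huy} is
an $L^2$ bound that applies at top order.

\medskip
To state the results, let $\|\cdot\|_2$ be the norm of $L^2(\R^n)$, let
$\jb{y}=(1+|y|^2)^{1/2}$, and put $\cX_N=H^N\times H^{N+1}\times H^N$. For $w=(\psi,v)$
we write $w[t]=(\psi,v,\p_tv)(t)$. The solution group of the free system is $S(t)$. Set
$q(k)=\min\{k+1,3\}$ if $n=2$ and $q(k)=4$ if $n=3$, and define
\[
\|d\|_{\rm data}:=\sum_{k\le N}\|\jb{x}^{q(k)}\nabla^k\psi_0\|_2
+\sum_{k\le N+1}\|\jb{x}^{n+1}\nabla^kv_0\|_2
+\sum_{k\le N}\|\jb{x}^{n+1}\nabla^kv_1\|_2 .
\]
The constants implied by $\lesssim$ and $\sim$ depend only on $N$. We begin with two
space dimensions.

\begin{thm}\label{thm1}
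Let $n=2$, $M=0$ and $N\ge2$. There is $\eps_0>0$ such that, whenever
$\|d\|_{\rm data}\le\eps\le\eps_0$, problem \eqref{DKG} has a unique solution
$w=(\psi,v)$ with $w[\cdot]\in C([0,\infty);\cX_N)$. It satisfies
\[
|\psi(t,x)|\lesssim\eps\jb{t+r}^{-\frac12}\jb{t-r}^{-\frac34},\qquad
|v(t,x)|\lesssim\eps\jb{t+r}^{-1},
\]
and there is $d_+\in\cX_N$ with
\begin{equation}\label{scat}
\|w[t]-S(t)d_+\|_{\cX_N}\lesssim\eps\jb{t}^{-\frac18}.
\end{equation}
\end{thm}

In three space dimensions the result is uniform in the mass.

\begin{thm}\label{thm2}
Let $n=3$ and $N\ge3$. There is $\eps_0>0$ such that, whenever $M\in[0,1]$ and
$\|d\|_{\rm data}\le\eps\le\eps_0$, problem \eqref{DKG} has a unique solution
$w=(\psi,v)$ with $w[\cdot]\in C([0,\infty);\cX_N)$. It satisfies
\[
|\psi(t,x)|\lesssim\frac{\eps}{\jb{t+r}\jb{t-r}^{\frac12}+M\jb{t+r}^{\frac32}},\qquad
|v(t,x)|\lesssim\eps\jb{t+r}^{-\frac32},
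\]
and \eqref{scat} holds for some $d_+\in\cX_N$.
\end{thm}

\begin{rem}
These statements contain Theorems 1.1 and 1.2 of \cite{Z}. There $N\ge6$ for $n=2$ and
$N\ge5$ for $n=3$. The weight is $\jb{x}^{k+1}$ on $\nabla^k\psi_0$ when $n=2$, and
$\jb{x}^{N+1}$ on every other term, so the smallness conditions of \cite{Z} imply ours.
The conclusions of \cite{Z} have $\jb{t-r}^{-1/2}$ and scattering in $\cX_{N-1}$ for
$n=2$, and $M^2$ in place of $M$ for $n=3$. The data in \cite{Z} are posed at $t=2$; a
time translation changes $\jb{t\pm r}$ only by bounded factors.
\end{rem}

\begin{rem}
We commute with at most $n$ boosts. For $n=2$ some such limit is forced by the
hypothesis, including that of \cite{Z}. Take $v_0=v_1=0$ and
$\psi_0=c\jb{x}^{-9/4}e$, where $\g^0e=e\ne0$ and $c>0$ is small. At the initial time the
equations give $(t\p_1+x_1\p_t)^4v=-x_1^4|\psi_0|^2+O(\jb{x}^{-3/2})$, which is not in
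$L^2(\R^2)$.
\end{rem}

Section \ref{s2} sets up the blocks and proves the basic estimates on them. Section
\ref{s3} contains one linear and one bilinear estimate. Existence and decay are deduced
in Section \ref{s4}, and scattering in Section \ref{s5}.

\section{Preliminaries}\label{s2}

From now on $N\ge n$, and either $(n,M)=(2,0)$, or $n=3$ and $M\in[0,1]$.

\subsection{Notations}

The indices $\mu,\nu$ run from $0$ to $n$ and $b,c$ from $1$ to $n$; repeated indices are
summed. We write $\p=(\p_t,\nabla)$, and $\alpha,\beta$ are space-time multi-indices.
Dyadic numbers are the numbers $1,2,4,\dots$. A function on $[0,\infty)\times\R^n$ is
\emph{regular} if it is smooth and vanishes for $r\ge t+R$, for some $R$.

On scalars, $L_b=t\p_b+x_b\p_t$. On spinors, $L_b$ always means
$t\p_b+x_b\p_t-\frac12\g^0\g^b$. From \eqref{cliff} we have
\begin{equation}\label{comm}
[\g^0\g^b,\g^0]=-2\g^b,\qquad[\g^0\g^b,\g^c]=-2\delta^{bc}\g^0,\qquad
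(\g^0\g^b)^*\g^0+\g^0(\g^0\g^b)=0.
\end{equation}
Hence each $\Gamma\in\{\p_\mu,L_b\}$ commutes with both linear operators in \eqref{DKG}
and obeys the Leibniz rule on the products $v\psi$ and $\psi^*\g^0\phi$. Let $\cZ$ be the
finite family of expressions
\[
Z=\Gamma_1\cdots\Gamma_k\,\p^\alpha,\qquad \Gamma_i\in\{\p_\mu,L_b\},\quad
0\le k\le n,\quad|\alpha|\le N-n .
\]
We put $k(Z)=k$, and $p(Z)$ is the number of translations among
$\Gamma_1,\dots,\Gamma_k$. Every derivative of order at most $N$ occurs in $\cZ$.

\medskip
\noindent\textbf{Blocks.} Let $\omega=1+\max\{r-t,0\}$. A \emph{block} is a nonempty set
\[
D=\big\{(t,x):\ t\ge0,\ \ \tfrac T2<1+t+r<2T,\ \ \tfrac U2<1+|t-r|<2U,\ \
\tfrac a2<\omega<2a\big\}
\]
with dyadic parameters $T,U,a$. The blocks form a locally finite, relatively open cover
of $\{t\ge0\}$. We have $U,a\le2T$, and $a\in\{1,U/2,U,2U\}$ because $\omega$ equals
either $1$ or $1+|t-r|$. With $D$ we associate
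\[
\tau=t+4a,\qquad\ka=(U/T)^{\frac12},\qquad X=\tau\g^0-x_b\g^b,\qquad Y_b=L_b+4a\p_b .
\]
Where $t\ge r$ in $D$, we have $a=1$ and $\tau-r=4+|t-r|$. Where $t<r$, we have
$2a<\tau-r<4a$ and $a\sim U$. In both cases $\tau-r\sim U$ and $\tau\sim T$.

Suppose that the hyperboloid $\tau=(s^2+r^2)^{1/2}$ meets $D$, so that
$s\sim(TU)^{1/2}$. Let $\rho<2T$ be the infimum of $r$ on the intersection. The part
$\Sigma$ of the hyperboloid on which $\rho\le r\le3T$ is called a \emph{leaf} of $D$. The
leaves cover $D$. Along a leaf, $t$ and $r-t$ increase with $r$, and
$\tau-r=s^2/(\tau+r)$. Therefore, on every leaf,
\begin{equation}\label{leaf}
t\ge0,\qquad\omega\ge a/2,\qquad\tau\sim T,\qquad\tau-r\sim U,\qquad s/\tau\sim\ka .
\end{equation}
Norms on a leaf are taken with respect to $\mathrm{d}x$, and we set
\[
\|f\|_D:=\sup\{\|f\|_{L^2(\Sigma)}:\ \Sigma\text{ is a leaf of }D\}.
\]
Since $\mathrm{d}t\dd x=(s/\tau)\dd s\dd x$, the Cauchy-Schwarz inequality on each leaf
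gives
\begin{equation}\label{fub}
\iint_D|f|\,|f'|\dd x\dd t\lesssim(TU)^{\frac12}\,\ka\,\|f\|_D\|f'\|_D .
\end{equation}

We record three properties of $X$, valid for spinors $\psi,\phi$:
\begin{gather}
Y_b(X\phi)=XY_b\phi,\label{X1}\\
2\tau\,\psi^*\g^0\phi=(X\psi)^*\phi+\psi^*X\phi,\label{X2}\\
U|\phi|\lesssim|X\phi|\lesssim T|\phi|\quad\text{on the leaves of }D.\label{X3}
\end{gather}
For the first, $(\tau\p_b+x_b\p_t)X=x_b\g^0-\tau\g^b=\frac12[\g^0\g^b,X]$ by
\eqref{comm}. The second says that $X+X^*=2\tau\g^0$. The third holds because $\g^0X$ is
Hermitian with eigenvalues $\tau\pm r$.

\subsection{Energy estimates}

Let $h$ range over the bounded functions $\R^n\to[0,\infty)$ with Lipschitz constant at
most $1$. For a regular spinor $\phi$, a regular scalar $u$ and $m\in\{0,1\}$, define
\begin{align*}
E(\phi)^2&:=\sup_h\frac12\int_{t=h(x)}\big|(I-\p_bh\,\g^0\g^b)\phi\big|^2
+(1-|\nabla h|^2)|\phi|^2\dd x,\\
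E_m(u)^2&:=\sup_h\int_{t=h(x)}|\nabla u+\p_tu\,\nabla h|^2+(1-|\nabla h|^2)|\p_tu|^2
+m^2u^2\dd x .
\end{align*}
Constant $h$ gives the usual energies on time slices. A leaf of $D$ is part of such a
graph, with $\nabla h=x/\tau$. There $I-\p_bh\,\g^0\g^b=\g^0X/\tau$ and
$1-|\nabla h|^2\sim\ka^2$, so
\begin{equation}\label{loc}
\ka\|\phi\|_D+T^{-1}\|X\phi\|_D\lesssim E(\phi),\qquad
\ka\|\p u\|_D+m\|u\|_D\lesssim E_m(u).
\end{equation}
The second bound also holds on any time translate of a leaf that lies in $\{t\ge0\}$,
since translation does not change $\nabla h$.

\begin{lem}\label{En}
Let $\phi,u$ be regular solutions of $i\g^\mu\p_\mu\phi+M\phi=F$ and $-\Box u+m^2u=G$.
\begin{itemize}
\item[$i)$] If $F=0$ and $G=0$, then $E(\phi)=\|\phi(0)\|_2$ and
$E_m(u)^2=\|\p u(0)\|_2^2+m^2\|u(0)\|_2^2$.
\item[$ii)$] If the initial data vanish and $F,G$ are supported in a block $D$, then
\[
E(\phi)\lesssim(TU)^{\frac12}\big(\ka\|F\|_D+T^{-1}\|XF\|_D\big),\qquad
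E_m(u)\lesssim(TU)^{\frac12}\|G\|_D .
\]
\end{itemize}
\end{lem}

\begin{proof}
Integrate the identities
\begin{align*}
\p_t|\phi|^2+\p_b(\phi^*\g^0\g^b\phi)&=2\operatorname{Im}(\phi^*\g^0F),\\
\p_t(|\p u|^2+m^2u^2)-2\p_b(\p_tu\,\p_bu)&=2\p_tu\,G
\end{align*}
over $\{0\le t\le h(x)\}$. The fluxes through the graph have densities
$|\phi|^2-\p_bh\,\phi^*\g^0\g^b\phi$ and
$|\p u|^2+m^2u^2+2\p_tu\,\nabla h\cdot\nabla u$. Because
$(\p_bh\,\g^0\g^b)^2=|\nabla h|^2I$, these are the densities in $E$ and $E_m$. This
proves $i)$. In case $ii)$ it shows that $E(\phi)$ and $E_m(u)$ are finite. By
\eqref{X2}, \eqref{fub} and \eqref{loc},
\begin{align*}
E(\phi)^2&\lesssim T^{-1}\iint_D|X\phi||F|+|\phi||XF|
\lesssim(TU)^{\frac12}E(\phi)\big(\ka\|F\|_D+T^{-1}\|XF\|_D\big),\\
E_m(u)^2&\lesssim\iint_D|\p_tu||G|\lesssim(TU)^{\frac12}E_m(u)\|G\|_D .\qedhere
\end{align*}
\end{proof}

\subsection{Sobolev inequalities and the $\g^0$-structure}

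For a block $D$, a spinor $\psi$ and a scalar $v$, set
\begin{gather*}
A_D(\psi):=\ka\sum_{Z\in\cZ}a^{p(Z)}\|Z\psi\|_D,\qquad
B_D(\psi):=T^{-1}\sum_{Z\in\cZ}a^{p(Z)}\|XZ\psi\|_D,\\
V_D(v):=\sum_{Z\in\cZ}a^{p(Z)}\|Zv\|_D .
\end{gather*}

\begin{lem}\label{Sob}
Let $\psi,\phi$ be smooth spinors and $v$ a smooth scalar. If $Z\in\cZ$ and
$k(Z)\le n-2$, then on $D$
\begin{equation}\label{pt}
a^{p(Z)}\big(\ka|Z\psi|,\ T^{-1}|XZ\psi|,\ |Zv|\big)\lesssim
T^{-\frac n2}\big(A_D(\psi),\ B_D(\psi),\ V_D(v)\big)
\end{equation}
entry by entry. Moreover,
\begin{gather}
A_D(v\psi)+B_D(v\psi)\lesssim T^{-\frac n2}V_D(v)\big(A_D(\psi)+B_D(\psi)\big),
\label{pr1}\\
(TU)^{\frac12}V_D(\psi^*\g^0\phi)\lesssim
T^{1-\frac n2}\big(A_D(\psi)B_D(\phi)+B_D(\psi)A_D(\phi)\big).\label{pr2}
\end{gather}
\end{lem}

\begin{proof}
Fix a leaf $\Sigma$. Let $\|f\|_{\Sigma,j}$ be the sum of the $L^2(\Sigma)$ norms of all
products of at most $j$ of the operators $Y_b$ applied to $f$. In the coordinates $y=x/T$,
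the leaf becomes $\{\rho/T\le|y|\le3\}$ with $0\le\rho/T<2$. These domains satisfy a
uniform cone condition. Hence the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$
hold on them with uniform constants \cite[Theorem 4.12]{AF}. Along $\Sigma$ we have
$\p_{y_b}=(T/\tau)(\tau\p_b+x_b\p_t)$. The factor $T/\tau$ and its $y$-gradient are
bounded, and $\tau\p_b+x_b\p_t$ differs from $Y_b$ at most by a constant matrix. Scaling
back,
\begin{equation}\label{sob}
\|f\|_{L^\infty(\Sigma)}\lesssim T^{-\frac n2}\|f\|_{\Sigma,2},\qquad
\|f\|_{L^4(\Sigma)}\lesssim T^{-\frac n4}\|f\|_{\Sigma,1}.
\end{equation}
By H\"older's inequality,
\begin{equation}\label{hol}
\big\|\,|f|\,|f'|\,\big\|_{L^2(\Sigma)}\lesssim
T^{-\frac n2}\|f\|_{\Sigma,j}\|f'\|_{\Sigma,j'}\qquad\text{if }j+j'=2 .
\end{equation}
Next, expand $Y_b=L_b+4a\p_b$ and use \eqref{X1}. For $j\le n-k(Z)$ this gives, entry by
entry,
\begin{equation}\label{spare}
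a^{p(Z)}\big(\ka\|Z\psi\|_{\Sigma,j},\ T^{-1}\|XZ\psi\|_{\Sigma,j},\
\|Zv\|_{\Sigma,j}\big)\lesssim\big(A_D(\psi),\ B_D(\psi),\ V_D(v)\big).
\end{equation}
Now \eqref{pt} follows from \eqref{sob}.

By the Leibniz rule, $Z(v\psi)$ and $Z(\psi^*\g^0\phi)$ are sums of terms
$(Z'v)(Z''\psi)$ and $(Z'\psi)^*\g^0Z''\phi$. Here $Z',Z''\in\cZ$,
$p(Z')+p(Z'')=p(Z)$ and $k(Z')+k(Z'')\le n$. Since $n\ge2$, we can choose $j\le n-k(Z')$
and $j'\le n-k(Z'')$ with $j+j'=2$. Then \eqref{hol} and \eqref{spare} give \eqref{pr1}.
They also give \eqref{pr2}, because
\[
|(Z'\psi)^*\g^0Z''\phi|\lesssim T^{-1}\big(|XZ'\psi||Z''\phi|+|Z'\psi||XZ''\phi|\big)
\]
by \eqref{X2}, and $(TU)^{1/2}\ka^{-1}=T$.
\end{proof}

\subsection{A weak Huygens principle}

The next lemma is the only source of decay beyond the energy estimates.

\begin{lem}\label{Huy}
Let $n=2$ and $\Lambda\ge1$. Let $\phi$ be a regular spinor that vanishes for
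$r\ge t+\Lambda$ and satisfies $\g^\mu\p_\mu\phi=0$ for $t\ge\Lambda$. Then, for every
block $D$,
\begin{equation}\label{huy}
\ka\|\phi\|_D\lesssim\min\Big\{1,\frac{\Lambda}{U}\Big\}E(\phi),\qquad
T^{-1}\|X\phi\|_D\lesssim\min\Big\{1,\frac{\Lambda}{(TU)^{1/2}}\Big\}E(\phi).
\end{equation}
\end{lem}

\begin{proof}
In view of \eqref{loc}, \eqref{X3} and $T\ka=(TU)^{1/2}$, it suffices to show that
\begin{equation}\label{goal}
\ka\|X\phi\|_D\lesssim\Lambda E(\phi).
\end{equation}
We may assume that $a\le4\Lambda$; otherwise $\phi$ vanishes on the leaves of $D$, by
\eqref{leaf}. Below we choose two large absolute constants, first $C_0$ and then $C_1$. If
$T\le C_1\Lambda$, then \eqref{goal} follows from \eqref{X3} and \eqref{loc}. So let
$T>C_1\Lambda$. On the leaves we then have $t=\tau-4a\sim T$ and $t\ge\Lambda$. We may
therefore replace $\phi$ by the free solution that agrees with it for $t\ge\Lambda$. The
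initial value $f$ of this solution is supported in $\{r\le3\Lambda\}$, and
$\|f\|_2\le E(\phi)$.

Since $\Box\phi=0$, we have $\Box(X\phi)=X\Box\phi-2\g^\mu\p_\mu\phi=0$. Put
$X_0=X|_{t=0}$. Using $\p_t\phi=-\g^0\g^b\p_b\phi$ and
$(\p_bX_0)\g^0\g^b=-2\g^0$, we find
\[
\p_t(X\phi)|_{t=0}=\g^0f-X_0\g^0\g^b\p_bf=-\g^0f-\p_b(X_0\g^0\g^bf).
\]
Let $Wf$ denote the solution of the free wave equation with data $(0,f)$. Then
\[
X\phi=\p_tW(X_0f)-\p_bW(X_0\g^0\g^bf)-\g^0Wf .
\]
On the support of $f$ we have $|X_0|\lesssim\Lambda$. So the first two terms satisfy
\eqref{goal}, by \eqref{loc} and Lemma \ref{En}~$i)$ with $m=0$, applied to each real
component. It remains to show that $\ka\|Wf\|_{L^2(\Sigma)}\lesssim\Lambda\|f\|_2$ for
each leaf $\Sigma$.

Suppose first that $U>C_0\Lambda$. For $(t,x)\in\Sigma$ and $|y|\le3\Lambda$ we have
$t-|x-y|\ge\tau-r-19\Lambda\gtrsim U$, if $C_0$ is large. Poisson's formula gives
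\[
|Wf(t,x)|\le\frac1{2\pi}\int\frac{|f(y)|\dd y}{\sqrt{t^2-|x-y|^2}}
\lesssim(TU)^{-\frac12}\Lambda\|f\|_2 .
\]
The leaf has measure $\lesssim T^2$ and $\ka T=(TU)^{1/2}$, so the bound follows.

Suppose now that $U\le C_0\Lambda$. Then there is $\ell\lesssim\Lambda$ such that
$t-r+3\Lambda<\ell$ on $\Sigma$. If $C_1$ is large, we also have $t\ge\ell$ on $\Sigma$.
Since $Wf$ vanishes for $r>t+3\Lambda$,
\[
Wf(t,x)=\int_0^\ell(\p_tWf)(t-\sigma,x)\dd\sigma\qquad\text{for }(t,x)\in\Sigma .
\]
Apply \eqref{loc} on the time translates of $\Sigma$ and use Minkowski's inequality. This
gives $\ka\|Wf\|_{L^2(\Sigma)}\lesssim\ell\|f\|_2\lesssim\Lambda\|f\|_2$.
\end{proof}

\section{Linear and bilinear estimates}\label{s3}

\subsection{The norms}

Let $\delta=\frac14$ if $n=2$, and $\delta=0$ if $n=3$. For a regular pair $w=(\psi,v)$,
define
\begin{align*}
J(w)&:=\sum_{|\beta|\le N}\|\jb{x}^{q(|\beta|)}\p^\beta\psi(0)\|_2
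+\sum_{|\beta|\le N+1}\|\jb{x}^{n+1}\p^\beta v(0)\|_2,\\
\|w\|&:=J(w)+\sup_{t\ge0}\|w[t]\|_{\cX_N}
+\sup_D\Big\{U^\delta A_D(\psi)+(TU)^{\frac\delta2}B_D(\psi)+V_D(v)\Big\}.
\end{align*}
For a regular source $\cF=(F,G)$, let $\|\cF\|_*$ be the least $K\in[0,\infty]$ such that
\begin{gather}
\sum_{|\beta|\le N-1}\|\jb{x}^{n+1}\p^\beta\cF(0)\|_2\le K,\label{src0}\\
(TU)^{\frac12}\big(A_D(F)+B_D(F)\big)\le KT^{-\frac12}U^{\frac14},\qquad
(TU)^{\frac12}V_D(G)\le KT^{-\frac18}U^{-\frac38}\label{src}
\end{gather}
for all blocks $D$.

\subsection{The linear estimate}

\begin{prop}\label{Lin}
Let $d\in C_c^\infty$, let $\cF=(F,G)$ be regular, and let $w=(\psi,v)$ solve
\begin{equation}\label{lin}
i\g^\mu\p_\mu\psi+M\psi=F,\qquad-\Box v+v=G,\qquad w[0]=d .
\end{equation}
Then $w$ is regular and $\|w\|\lesssim K:=\|d\|_{\rm data}+\|\cF\|_*$.
\end{prop}

\begin{proof}
The solution is regular by finite speed of propagation.

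\textbf{Step 1.} \emph{Initial values.} We have
$\p_t\psi=-\g^0\g^b\p_b\psi+iM\g^0\psi-i\g^0F$ and $\p_t^2v=\Delta v-v+G$. Induction on
the number of time derivatives, together with \eqref{src0}, gives $J(w)\lesssim K$. The
mass term is harmless: it is absent for $n=2$, and $q$ is constant for $n=3$.

Fix $Z=\Gamma_1\cdots\Gamma_k\p^\alpha\in\cZ$ and put $p=p(Z)$. Then
$Z=\sum_{p\le|\beta|\le k}c_\beta\p^{\beta+\alpha}$, where $c_\beta$ is a polynomial in
$(t,x)$ of degree at most $|\beta|-p$. Since $|\beta|\le n$, we have
$|\beta|+1\le q(|\beta+\alpha|)$. Therefore
\begin{equation}\label{init}
\big\|\jb{x}^{p+1}\big(|Z\psi|+|Zv|+|\p Zv|\big)(0)\big\|_2\lesssim J(w)\lesssim K .
\end{equation}

\textbf{Step 2.} \emph{Decomposition.} The pair $Zw$ solves the linear equations with
source $Z\cF$. Take a smooth partition of unity $\{\zeta_D\}$ subordinate to the blocks.
Take also a dyadic partition of unity $\{\eta_R\}$ on $\R^n$, with $\eta_R$ supported in
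$\{R/2<\jb{x}<2R\}$ and $|\nabla\eta_R|\lesssim1$. Then
\[
Zw=\sum_j(\phi_j,u_j),
\]
where the pieces $(\phi_j,u_j)$ are of two kinds:
\begin{itemize}
\item the free solution with data $\eta_R\,(Zw)[0]$, for which we put $T_j=a_j=R$;
\item the solution with zero data and source $\zeta_DZ\cF$, for which $T_j,a_j$ are the
parameters $T,a$ of $D$.
\end{itemize}
On a bounded time interval only finitely many pieces are nonzero. We have
$a_j\le2T_j$, and
\begin{equation}\label{supp}
(\phi_j,u_j)\text{ vanishes for }r\ge t+2a_j\text{ and is a free solution for }t\ge2T_j .
\end{equation}

For pieces of the first kind, Lemma \ref{En}~$i)$ and \eqref{init} give
$a_j^p(E(\phi_j)+E_1(u_j))\lesssim KT_j^{-1}$. For pieces of the second kind, Lemma
\ref{En}~$ii)$ bounds $a_j^pE(\phi_j)$ and $a_j^pE_1(u_j)$ by constant multiples of the
two right-hand sides in \eqref{src}. Sum over $U\le2T$, recalling that each pair $(T,U)$
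admits at most four values of $a$. For every dyadic $R$ we obtain
\begin{equation}\label{sum}
\sum_{T_j=R}a_j^pE(\phi_j)\lesssim KR^{-\frac14},\qquad
\sum_{T_j=R}a_j^pE_1(u_j)\lesssim KR^{-\frac18}.
\end{equation}

\textbf{Step 3.} \emph{Summation.} Applying \eqref{sum} to the spatial derivatives $Z$ of
order at most $N$ gives $\|w[t]\|_{\cX_N}\lesssim K$.

Now fix a block $D$. By \eqref{leaf} and \eqref{supp}, a piece vanishes on the leaves of
$D$ unless $a\le6a_j$. So we may replace $a^p$ by $a_j^p$ in each term, and \eqref{loc}
and \eqref{sum} yield
\[
a^p\big(\ka\|Z\psi\|_D+T^{-1}\|XZ\psi\|_D+\|Zv\|_D\big)\lesssim
\sum_ja_j^p\big(E(\phi_j)+E_1(u_j)\big)\lesssim K .
\]
This completes the proof for $n=3$. For $n=2$, apply Lemma \ref{Huy} to $\phi_j$ with
$\Lambda=4T_j$. Then
\begin{align*}
a^p\ka\|Z\psi\|_D&\lesssim K\sum_RR^{-\frac14}\min\Big\{1,\frac RU\Big\}
\lesssim KU^{-\frac14},\\
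a^pT^{-1}\|XZ\psi\|_D&\lesssim K\sum_RR^{-\frac14}\min\Big\{1,\frac R{(TU)^{1/2}}\Big\}
\lesssim K(TU)^{-\frac18}.\qedhere
\end{align*}
\end{proof}

\subsection{The bilinear estimate}

For $w=(\psi,v)$ and $w'=(\psi',v')$, put
$Q(w,w')=\big(v\psi',\operatorname{Re}(\psi^*\g^0\psi')\big)$. Thus $Q(w,w)$ is the
right-hand side of \eqref{DKG}.

\begin{prop}\label{Bil}
For regular $w,w'$ we have $\|Q(w,w')\|_*\lesssim\|w\|\,\|w'\|$.
\end{prop}

\begin{proof}
We may assume that $\|w\|,\|w'\|\le1$. Write $Q(w,w')=(F,G)$. By \eqref{pr1},
\eqref{pr2} and $U\le2T$,
\[
(TU)^{\frac12}\big(A_D(F)+B_D(F)\big)\lesssim T^{\frac{1-n}2}U^{\frac12-\delta},\qquad
(TU)^{\frac12}V_D(G)\lesssim T^{1-\frac n2}U^{-\delta}(TU)^{-\frac\delta2}.
\]
For $n=2$ the right-hand sides are $T^{-1/2}U^{1/4}$ and $T^{-1/8}U^{-3/8}$, exactly as
in \eqref{src}. For $n=3$ they are $T^{-1}U^{1/2}$ and $T^{-1/2}$, which are smaller up
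to a constant.

For \eqref{src0} we must bound $\|\jb{x}^{n+1}ff'\|_2$, where $f,f'$ are derivatives of
order at most $N-1$ of components of $w,w'$ at $t=0$. If $n=3$, or if $f$ comes from $v$,
then $\|\jb{x}^{n+1}f\|_{H^1}+\|f'\|_{H^1}\lesssim1$, and we use $H^1\subset L^4$.
Otherwise $n=2$ and both factors come from spinors. Then
$\|\jb{x}f\|_2+\|\jb{x}^2\nabla f\|_2\lesssim1$, and the same holds for $f'$. The Sobolev
inequality $\|\varphi\|_2\lesssim\|\nabla\varphi\|_{L^1}$ on $\R^2$ gives
\[
\|\jb{x}^3ff'\|_2\lesssim\int\jb{x}^2|f||f'|
+\jb{x}^3\big(|\nabla f||f'|+|f||\nabla f'|\big)\dd x\lesssim1 .\qedhere
\]
\end{proof}

\section{Global existence and pointwise decay}\label{s4}

\subsection{The iteration}

Let $\|d\|_{\rm data}\le\eps$. Choose $d_k\in C_c^\infty$, $k\ge1$, with
$\|d_k-d\|_{\rm data}\le2^{-k}\eps$. This is possible by truncation and mollification,
since $q(k+1)\le q(k)+1$. Put $w_0=0$. Let $w_k=(\psi^{(k)},v^{(k)})$ solve \eqref{lin}
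with data $d_k$ and source $Q(w_{k-1},w_{k-1})$. Each $w_k$ is regular. By Propositions
\ref{Lin} and \ref{Bil}, there is a constant $C=C(N)$, independent of $M$, such that
\begin{align*}
\|w_k\|&\le C\big(2\eps+\|w_{k-1}\|^2\big),\\
\|w_{k+1}-w_k\|&\le C\big(2^{1-k}\eps+(\|w_k\|+\|w_{k-1}\|)\|w_k-w_{k-1}\|\big).
\end{align*}
Let $\eps\le\eps_0:=(4C)^{-2}$. By induction, $\|w_k\|\le4C\eps$, and hence
\[
\|w_{k+1}-w_k\|\le2^{1-k}C\eps+\tfrac12\|w_k-w_{k-1}\|.
\]
Thus $\sum_k\|w_{k+1}-w_k\|<\infty$. In particular, $w_k[t]$ converges in $\cX_N$,
uniformly in $t\ge0$, to a limit $w[t]$. Since $N>n/2$, the space $H^N$ is an algebra
contained in $L^\infty$. So $w$ solves \eqref{DKG}, and $w_k\to w$ pointwise. The algebra
property, the energy inequality on time slices and Gronwall's lemma give uniqueness in
$C([0,\infty);\cX_N)$.

\subsection{Pointwise estimates}

It is enough to prove the decay estimates for the iterates, uniformly in $k$. On a block
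$D$ we have $T\sim\jb{t+r}$ and $U\sim\jb{t-r}$. Taking $Z=1$ in \eqref{pt},
\[
|v^{(k)}|\lesssim\eps T^{-\frac n2},\qquad
|\psi^{(k)}|\lesssim\eps T^{-\frac n2}\ka^{-1}U^{-\delta}
=\eps T^{-\frac{n-1}2}U^{-\frac12-\delta}.
\]
This proves all the pointwise bounds except the one involving $M$. For that bound let
$n=3$, and note that
\[
\tau\g^\mu\p_\mu\psi^{(k)}=X\p_t\psi^{(k)}+\g^b(\tau\p_b+x_b\p_t)\psi^{(k)}.
\]
Now \eqref{pt} is available for $k(Z)\le1$. It bounds the first term on the right by
$\eps T^{-1/2}$, and the second by $\eps T^{-3/2}\ka^{-1}\le\eps T^{-1}$, up to
constants. The equation for $\psi^{(k)}$ then gives
\[
M|\psi^{(k)}|\le|\g^\mu\p_\mu\psi^{(k)}|+|v^{(k-1)}||\psi^{(k-1)}|\lesssim\eps T^{-\frac32}.
\]
Hence $(TU^{1/2}+MT^{3/2})|\psi^{(k)}|\lesssim\eps$, as required.

\section{Scattering results}\label{s5}

We return to the decomposition in the proof of Proposition \ref{Lin}, taking for $Z$ the
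spatial derivatives of order at most $N$. The group $S(t)$ commutes with these derivatives
and is unitary on $\cX_0$. By \eqref{supp}, the function
$t\mapsto S(-t)(\phi_j,u_j,\p_tu_j)(t)$ is constant for $t\ge2T_j$. Its norm in $\cX_0$ is
always at most $E(\phi_j)+E_1(u_j)$. So by \eqref{sum}, every solution of \eqref{lin} as
in Proposition \ref{Lin} satisfies
\[
\|S(-t')w[t']-S(-t)w[t]\|_{\cX_N}\lesssim K\sum_{2R>t}R^{-\frac18}
\lesssim K\jb{t}^{-\frac18},\qquad0\le t\le t',
\]
where $R$ runs over dyadic numbers. For the iterates $w_k$ we have $K\lesssim\eps$.
Letting $k\to\infty$, we obtain the same inequality, with $\eps$ in place of $K$, for the
solution of \eqref{DKG}. Hence $d_+:=\lim_{t\to\infty}S(-t)w[t]$ exists in $\cX_N$, and
\eqref{scat} holds. This completes the proofs of Theorems \ref{thm1} and \ref{thm2}.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AF} R.~A. Adams and J.~J.~F. Fournier, \emph{Sobolev Spaces}, 2nd ed., Academic
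Press, 2003.

\bibitem{Al} S. Alinhac, The null condition for quasilinear wave equations in two space
dimensions I, \emph{Invent. Math.} 145 (2001), 597--618.

\bibitem{Ba} A. Bachelot, Probl\`eme de Cauchy global pour des syst\`emes de
Dirac-Klein-Gordon, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 48 (1988), 387--422.

\bibitem{BH} I. Bejenaru and S. Herr, On global well-posedness and scattering for the
massive Dirac-Klein-Gordon system, \emph{J. Eur. Math. Soc.} 19 (2017), 2445--2467.

\bibitem{Bor} V. Borges, Modified scattering and asymptotic completeness for a massive
Dirac-wave system in dimension three, arXiv:2611.18854.

\bibitem{Bo} N. Bournaveas, A new proof of global existence for the Dirac Klein-Gordon
equations in one space dimension, \emph{J. Funct. Anal.} 173 (2000), 203--213.

\bibitem{DSS} R. Delanghe, F. Sommen and V. Sou\v{c}ek, \emph{Clifford Algebra and
Spinor-Valued Functions}, Kluwer, 1992.

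\bibitem{DLW} S. Dong, P.~G. LeFloch and Z. Wyatt, Global evolution of the U(1) Higgs
boson: nonlinear stability and uniform energy bounds, arXiv:1902.02685.

\bibitem{DL} S. Dong and K. Li, Global solution to the cubic Dirac equation in two space
dimensions, arXiv:2111.04048.

\bibitem{DLMY} S. Dong, K. Li, Y. Ma and X. Yuan, Global behavior of small data solutions
for the 2D Dirac-Klein-Gordon equations, arXiv:2205.12000.

\bibitem{DW} S. Dong and Z. Wyatt, Asymptotic stability for the Dirac-Klein-Gordon system
in two space dimensions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 41 (2024),
1419--1464.

\bibitem{GP} A. Gr\"unrock and H. Pecher, Global solutions for the Dirac-Klein-Gordon
system in two space dimensions, \emph{Comm. Partial Differential Equations} 35 (2010),
89--112.

\bibitem{Ho} L. H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential
Equations}, Springer, 1997.

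\bibitem{IS} M. Ifrim and A. Stingo, Almost global well-posedness for quasilinear strongly
coupled wave-Klein-Gordon systems in two space dimensions, arXiv:1910.12673.

\bibitem{K} S. Klainerman, Global existence of small amplitude solutions to nonlinear
Klein-Gordon equations in four space-time dimensions, \emph{Comm. Pure Appl. Math.} 38
(1985), 631--641.

\bibitem{LM} P.~G. LeFloch and Y. Ma, \emph{The Hyperboloidal Foliation Method}, World
Scientific, 2014.

\bibitem{MTT} J. Metcalfe, D. Tataru and M. Tohaneanu, Price's law on nonstationary
space-times, \emph{Adv. Math.} 230 (2012), 995--1028.

\bibitem{Z} Q. Zhang, Global stability of the Dirac-Klein-Gordon system in two and three
space dimensions, arXiv:2303.08278.

\end{thebibliography}

\end{document}
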